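\documentclass{amsart}
\usepackage{amssymb}

\newtheorem*{thma}{Theorem~A}
\newtheorem*{thmb}{Theorem~B}
\newtheorem*{thmc}{Theorem~C}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}{Claim}[thm]
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{q}[thm]{Question}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newenvironment{cproof}{\begin{proof}\renewcommand{\qedsymbol}{$\boxtimes$}}{\end{proof}}

\newcommand\zfc{\textsf{\textup{ZFC}}}
\newcommand\gch{\textsf{\textup{GCH}}}
\newcommand\s{\subseteq}
\newcommand\conc{{}^\smallfrown}
\renewcommand{\restriction}{\mathbin\upharpoonright}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\acc}{acc}
\DeclareMathOperator{\add}{Add}
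\DeclareMathOperator{\col}{Col}

\begin{document}
\title[Weak squares and Countryman lines]{Weak squares, Countryman lines and the gap-one transfer property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By theorems of Chang and Jensen, $\gch$ implies $(\aleph_1,\aleph_0)\rightarrow(\lambda^+,\lambda)$ whenever $\lambda$ is regular or $\square_\lambda$ holds. We show that no weaker principle in Schimmerling's hierarchy can replace $\square_\lambda$. Relative to large cardinals, it is consistent with $\gch$ that, at every singular $\lambda$, $\square_{\lambda,2}$ holds and the transfer property fails. Along the way, we prove in $\zfc$ that the transfer property at a singular strong limit $\lambda$ is equivalent to the existence of a $\lambda^+$-Countryman line. Finally, from the optimal hypothesis of a Mahlo cardinal, we obtain a model with a special $\aleph_2$-Aronszajn tree and no $\aleph_2$-Countryman line.
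\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Many objects that exist outright at $\aleph_1$ require extra hypotheses at higher successor cardinals. One hypothesis that supplies many of them at once is the \emph{gap-one transfer property} $(\aleph_1,\aleph_0)\rightarrow(\lambda^+,\lambda)$. It says that if a countable first-order theory with a distinguished unary predicate $U$ has a model of size $\aleph_1$ in which $|U|=\aleph_0$, then it has a model of size $\lambda^+$ in which $|U|=\lambda$. Chang \cite{chang} proved that it holds whenever $\lambda^{<\lambda}=\lambda$. Under $\gch$, this leaves the singular cardinals, for which there are three statements to compare:
\begin{enumerate}
\item[(T1)] $\square_\lambda$ holds;
\item[(T2)] $(\aleph_1,\aleph_0)\rightarrow(\lambda^+,\lambda)$;
\item[(T3)] there is a special $\lambda^+$-Aronszajn tree.
\end{enumerate}
Jensen \cite{jensen} proved that (T1) implies (T2) under $\gch$, and Ben-David and Magidor \cite{bdm} showed that the converse can fail. By an observation of Rowbottom and Silver (see \cite{mitchell}), (T2) implies (T3). The main problem of this paper is whether, under $\gch$, (T3) implies (T2). It belongs to the general project, described in \cite{schimmerling2}, of determining how much of $\square_\lambda$ is needed in each of its classical applications. The scale used for this purpose is the following.

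\begin{defn}[Schimmerling, \cite{schimmerling1}]\label{defsquare}
$\square_{\lambda,\chi}$ asserts the existence of a sequence $\langle\mathcal C_\alpha\mid\alpha\in\acc(\lambda^+)\rangle$ such that, for every $\alpha\in\acc(\lambda^+)$:
\begin{enumerate}
\item $1\le|\mathcal C_\alpha|\le\chi$;
\item every $C\in\mathcal C_\alpha$ is a club in $\alpha$ of order type at most $\lambda$;
\item if $C\in\mathcal C_\alpha$ and $\beta\in\acc(C)$, then $C\cap\beta\in\mathcal C_\beta$.
\end{enumerate}
\end{defn}

Here $\square_{\lambda,1}$ is $\square_\lambda$, and $\square_{\lambda,\lambda}$ is the weak square $\square^*_\lambda$, which is equivalent to (T3) by \cite{jensen}. We show that the transfer property is already lost with two clubs per level, and that this can happen at all singular cardinals simultaneously.

\begin{thma}
If a proper class of supercompact cardinals is consistent, then so is the conjunction of $\gch$ with the following statements:
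\begin{enumerate}
\item $\square_{\lambda,2}$ holds for every singular cardinal $\lambda$;
\item there is a special $\lambda^+$-Aronszajn tree for every infinite cardinal $\lambda$;
\item for every infinite cardinal $\lambda$, $(\aleph_1,\aleph_0)\rightarrow(\lambda^+,\lambda)$ holds iff $\lambda$ is regular.
\end{enumerate}
One supercompact cardinal suffices for the consistency of $\gch$ with $\square_{\aleph_\omega,2}$ and $(\aleph_1,\aleph_0)\nrightarrow(\aleph_{\omega+1},\aleph_\omega)$.
\end{thma}
\begin{proof} See Theorem~\ref{global} and Corollary~\ref{alephomega}. \end{proof}

The theory that fails to transfer is a familiar one.

\begin{defn}
A \emph{$\lambda^+$-Countryman line} is a linear order $L$ of size $\lambda^+$ such that $L\times L$, ordered coordinatewise, is the union of $\lambda$ many chains.
\end{defn}

Shelah \cite{shelah76} constructed an $\aleph_1$-Countryman line in $\zfc$. A single sentence can say that the universe is linearly ordered and that a given binary function into $U$ has chains as its fibers. This gives the following.

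\begin{fact}\label{transferline}
If $(\aleph_1,\aleph_0)\rightarrow(\lambda^+,\lambda)$, then there is a $\lambda^+$-Countryman line.
\end{fact}

Our second result says that, at singular strong limit cardinals, this one instance of the transfer property implies all the others.

\begin{thmb}
For every singular strong limit cardinal $\lambda$, the following are equivalent:
\begin{enumerate}
\item $(\aleph_1,\aleph_0)\rightarrow(\lambda^+,\lambda)$;
\item there is a $\lambda^+$-Countryman line.
\end{enumerate}
\end{thmb}
\begin{proof} See Corollary~\ref{equivalence}. \end{proof}

We then turn to regular $\lambda>\aleph_0$. Inamdar and Rinot \cite{ir} proved that if there is a $\lambda^+$-Aronszajn line, then there is one with no $\lambda^+$-Countryman suborder. We show that there may be no $\lambda^+$-Countryman line at all, even though special $\lambda^+$-Aronszajn trees exist. At $\aleph_2$, the result reads as follows.

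\begin{thmc}
The following are equiconsistent over $\zfc$:
\begin{enumerate}
\item there is a Mahlo cardinal;
\item $\square_{\aleph_1,2}$ holds and there is no $\aleph_2$-Countryman line.
\end{enumerate}
\end{thmc}
\begin{proof} See Theorem~\ref{regular} and Corollary~\ref{mahlo}. \end{proof}

Let us say what is borrowed. The posets for adding and threading a $\square_{\lambda,2}$-sequence, and the idea of comparing two mutually generic threads, go back to Jensen and to Cummings, Foreman and Magidor \cite{cfm}. Two-club squares have been separated from other consequences of square in \cite{chenneeman,lhrz,susice}. Theorem~B rests on a combinatorial characterization of the transfer property due to Shelah \cite{shelah89}. Our contributions are the derivation of Shelah's principle from a Countryman line, its failure in the presence of $\square_{\lambda,2}$, and the counting argument of Lemma~\ref{nobranch}, which handles regular cardinals.

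For strong limit $\lambda$ of countable cofinality, and without $\gch$, a separation of (T3) from (T2) can also be assembled from known results. Indeed, Shelah's principle yields a subadditive coloring that the P-ideal dichotomy forbids (see \cite{lhr}), while Magidor showed that $\mathsf{PFA}$ is compatible with $\square^*_\lambda$ (see \cite{cm}). That route does not apply to uncountable cofinalities. Nor can it reach $\square_{\lambda,2}$, which the P-ideal dichotomy refutes \cite{raghavan}.

\subsection{Organization of this paper}
Section~2 attaches a tree of cuts to a Countryman line and shows that each chain in the square of the line acts on this tree. Section~3 contains the $\zfc$ implications, including Theorem~B. The models for Theorems A and~C are constructed in Section~4. Section~5 lists some questions.

\subsection{Notation and conventions}
The letter $\lambda$ always stands for an infinite cardinal. For a set of ordinals $C$, we let $\acc(C):=\{\alpha\in C\mid\sup(C\cap\alpha)=\alpha>0\}$. A set of cardinals is \emph{Easton} if it is bounded below every inaccessible cardinal. A poset is \emph{$\mu$-closed} if its decreasing sequences of length less than $\mu$ have lower bounds. All notions of forcing are taken to be separative. We refer to \cite{cummings} for the standard facts on Easton supports and on lifting elementary embeddings.

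\section{The tree of cuts}

We present a $\lambda^+$-Countryman line as a pair $(\lhd,f)$, where $\lhd$ is a strict linear ordering of the set $\lambda^+$ and $f:\lambda^+\times\lambda^+\rightarrow\lambda$ satisfies
\begin{equation}\tag{$*$}
x\lhd x'\ \text{ and }\ y'\lhd y\quad\Longrightarrow\quad f(x,y)\neq f(x',y').
\end{equation}
The symbol $<$ is kept for the usual ordering of the ordinals.

\begin{defn}
Let $(\lhd,f)$ be a $\lambda^+$-Countryman line, $\alpha<\lambda^+$ and $u<\lambda$.
\begin{itemize}
\item For $x\in[\alpha,\lambda^+)$, let $x[\alpha]:=\{\xi<\alpha\mid\xi\lhd x\}$.
\item $T_\alpha:=\{x[\alpha]\mid x\in[\alpha,\lambda^+)\}$.
\item $R^\alpha_u:=\{(x[\alpha],y[\alpha])\mid x,y\in[\alpha,\lambda^+),\ f(x,y)=u\}$.
\end{itemize}
A \emph{branch} of $(\lhd,f)$ is a set $c\s\lambda^+$ such that $c\cap\alpha\in T_\alpha$ for all $\alpha<\lambda^+$.
\end{defn}

When we speak of a branch in an outer model, $\lambda^+$ retains its original meaning. Two properties are immediate from the definition. First, $T_\alpha\times T_\alpha=\bigcup_{u<\lambda}R^\alpha_u$. Second, if $\alpha<\beta$ and $(a,b)\in R^\beta_u$, then $(a\cap\alpha,b\cap\alpha)\in R^\alpha_u$.

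The next lemma is the well-known fact that Countryman lines are Aronszajn.

\begin{lemma}\label{aronszajn}
Suppose that $(\lhd,f)$ is a $\lambda^+$-Countryman line.
\begin{enumerate}
\item Every $A\s\lambda^+$ has a subset of size at most $\lambda$ that is $\lhd$-cofinal and $\lhd$-coinitial in $A$.
\item $|T_\alpha|\le\lambda$ for all $\alpha<\lambda^+$.
\item $(\lhd,f)$ has no branch.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Otherwise, there is a strictly $\lhd$-monotone sequence $\langle x_i\mid i<\lambda^+\rangle$. For each $i$, choose $u_i$ such that $J_i:=\{j<\lambda^+\mid f(x_i,x_j)=u_i\}$ is unbounded. Find $i<i'$ with $u_i=u_{i'}$, and then $j'\in J_{i'}$ and $j\in J_i$ with $j'<j$. The pairs $(x_i,x_j)$ and $(x_{i'},x_{j'})$ violate $(*)$.

(2) Otherwise, $y\mapsto y[\alpha]$ is injective on some $Y\s[\alpha,\lambda^+)$ of size $\lambda^+$. For every $x<\lambda^+$, there are distinct $y_x,z_x\in Y$ with $f(x,y_x)=f(x,z_x)=:u_x$. As $y_x[\alpha]\neq z_x[\alpha]$, we may name them so that $y_x\lhd\xi_x\lhd z_x$ for some $\xi_x<\alpha$. Find $x\lhd x'$ with $(u_x,\xi_x)=(u_{x'},\xi_{x'})$. The pairs $(x,z_x)$ and $(x',y_{x'})$ violate $(*)$.

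(3) Suppose that $c$ is a branch. By Clause~(1), there is $\alpha<\lambda^+$ such that $c\cap\alpha$ is $\lhd$-cofinal in $c$ and $\alpha\setminus c$ is $\lhd$-coinitial in $\lambda^+\setminus c$. Pick $x\ge\alpha$ with $x[\alpha]=c\cap\alpha$. If $x\in c$, then $x\lhd\xi$ for some $\xi\in c\cap\alpha$. If $x\notin c$, then $\xi\lhd x$ for some $\xi\in\alpha\setminus c$. Either way, $x[\alpha]\neq c\cap\alpha$.
\end{proof}

All of our nonexistence results depend on the following observation.

\begin{lemma}\label{action}
Suppose that $(\lhd,f)$ is a $\lambda^+$-Countryman line. Then there is a club $E\s\lambda^+$ such that, for all $\alpha\in E$ and $u<\lambda$, $R^\alpha_u$ is an injective partial function from $T_\alpha$ to $T_\alpha$.
\end{lemma}
\begin{proof}
For $u<\lambda$ and $\xi<\lambda^+$, let
\[A_{u,\xi}:=\{x<\lambda^+\mid f(x,z)=u\text{ for some }z\lhd\xi\}.\]
By Lemma~\ref{aronszajn}(1), for club many $\alpha<\lambda^+$, the set $A_{u,\xi}\cap\alpha$ is $\lhd$-cofinal in $A_{u,\xi}$ for all $u<\lambda$ and $\xi<\alpha$. We check that $R^\alpha_u$ is a function for such an $\alpha$.

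If it is not, then there are $x,y,x',y'\ge\alpha$ and $\xi<\alpha$ such that
\[f(x,y)=f(x',y')=u,\qquad x[\alpha]=x'[\alpha],\qquad y\lhd\xi\lhd y'.\]
As $x\in A_{u,\xi}$, there is $\eta\in A_{u,\xi}\cap\alpha$ with $x\lhd\eta$. As $x[\alpha]=x'[\alpha]$, we also have $x'\lhd\eta$. Pick $z\lhd\xi$ with $f(\eta,z)=u$. The pairs $(x',y')$ and $(\eta,z)$ violate $(*)$.

The map $(x,y)\mapsto f(y,x)$ also satisfies $(*)$. Applying the above to it gives a second club, on which the inverse of each $R^\alpha_u$ is a function. Let $E$ be the intersection of the two clubs.
\end{proof}

\begin{lemma}\label{antichain}
Let $(\lhd,f)$ and $E$ be as in Lemma~\ref{action}. Then there are an unbounded $S\s E$ and nodes $t_\beta\in T_\beta$, for $\beta\in S$, such that $t_\gamma\cap\beta\neq t_\beta$ for all $\beta<\gamma$ in $S$.
\end{lemma}
\begin{proof}
We first show that, for every $\alpha<\lambda^+$, there are $\beta\in E$ above $\alpha$ and $x,y\ge\beta$ such that $x[\alpha]=y[\alpha]$ and $x[\beta]\ne y[\beta]$. By Lemma~\ref{aronszajn}(2), $x\mapsto x[\alpha]$ is constant on an unbounded set $X$. If there were no such $\beta,x,y$, then $x\mapsto x[\beta]$ would be constant on $X\setminus\beta$ for every $\beta\in E$ above $\alpha$. The union of these constant values would be a branch, contradicting Lemma~\ref{aronszajn}(3).

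Now recursively choose such quadruples $(\alpha_\zeta,\beta_\zeta,x_\zeta,y_\zeta)$, for $\zeta<\lambda^+$, with $\beta_\zeta\le\alpha_{\zeta'}$ whenever $\zeta<\zeta'$. After thinning out, $f(x_\zeta,y_\zeta)$ has a constant value $u$. Put $S:=\{\beta_\zeta\mid\zeta<\lambda^+\}$ and $t_{\beta_\zeta}:=x_\zeta[\beta_\zeta]$.

Let $\zeta<\zeta'$ and $\beta:=\beta_\zeta$. The function $R^\beta_u$ moves $x_\zeta[\beta]$, since it sends it to $y_\zeta[\beta]$. It fixes $x_{\zeta'}[\beta]$, since $\beta\le\alpha_{\zeta'}$ implies $x_{\zeta'}[\beta]=y_{\zeta'}[\beta]$. Hence $x_\zeta[\beta]\neq x_{\zeta'}[\beta]$, as required.
\end{proof}

\section{Countryman lines and the transfer property}

\subsection{From lines to the transfer property}

\begin{defn}\label{defS}
For a singular cardinal $\lambda$, the principle $S_\lambda$ asserts the existence of a matrix $\langle D^i_\beta\mid\beta<\lambda^+,\ i<\cf(\lambda)\rangle$ such that:
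\begin{enumerate}
\item for every $\beta$, the sequence $\langle D^i_\beta\mid i<\cf(\lambda)\rangle$ is $\s$-increasing with union $\beta$;
\item if $\beta\in D^i_\gamma$, then $D^i_\gamma\cap\beta=D^i_\beta$;
\item for every $i$, $\sup\{|D^i_\beta|\mid\beta<\lambda^+\}<\lambda$.
\end{enumerate}
\end{defn}

The next fact is used only for Theorem~B.

\begin{fact}[Shelah, \cite{shelah89}; see also \cite{ksv}]\label{shelahfact}
If $\lambda$ is a singular strong limit cardinal, then $S_\lambda$ is equivalent to $(\aleph_1,\aleph_0)\rightarrow(\lambda^+,\lambda)$.
\end{fact}

\begin{thm}\label{linetomatrix}
If $\lambda$ is singular and there is a $\lambda^+$-Countryman line, then $S_\lambda$ holds.
\end{thm}
\begin{proof}
Fix a $\lambda^+$-Countryman line, and let $E$ and $\langle t_\beta\mid\beta\in S\rangle$ be given by Lemmas \ref{action} and~\ref{antichain}. Fix an increasing sequence $\langle\lambda_i\mid i<\cf(\lambda)\rangle$ of infinite cardinals below $\lambda$ with supremum $\lambda$.

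An \emph{$i$-word} is a finite sequence $w=\langle(u_1,\varepsilon_1),\ldots,(u_n,\varepsilon_n)\rangle$ of elements of $\lambda_i\times\{1,-1\}$. For $\alpha\in E$, it determines a partial function
\[R^\alpha_w:=(R^\alpha_{u_1})^{\varepsilon_1}\circ\cdots\circ(R^\alpha_{u_n})^{\varepsilon_n}\]
on $T_\alpha$, with the empty word giving the identity. For $\alpha<\beta$ in $E$, induction on the length of $w$ shows that
\begin{equation}\tag{$\dagger$}
R^\beta_w(a)=b\quad\Longrightarrow\quad R^\alpha_w(a\cap\alpha)=b\cap\alpha.
\end{equation}
For $a,b\in T_\alpha$, write $a\sim^\alpha_i b$ if $R^\alpha_w(a)=b$ for some $i$-word $w$. This is an equivalence relation. For $\beta\in S$, let
\[D^i_\beta:=\{\alpha\in S\cap\beta\mid t_\beta\cap\alpha\sim^\alpha_i t_\alpha\}.\]
As $\otp(S)=\lambda^+$, it suffices to verify the clauses of Definition~\ref{defS} with $S$ in the role of $\lambda^+$.

(1) The relations $\sim^\alpha_i$ increase with $i$. Any two elements of $T_\alpha$ are related by some $R^\alpha_u$, and hence by some $\sim^\alpha_i$. So the sets $D^i_\beta$ increase to $S\cap\beta$.

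(2) Suppose that $\beta\in D^i_\gamma$ and $\alpha\in S\cap\beta$. By $(\dagger)$, $t_\gamma\cap\alpha\sim^\alpha_i t_\beta\cap\alpha$. Therefore $\alpha\in D^i_\gamma$ iff $\alpha\in D^i_\beta$.

(3) Let $\gamma\in S$. For each $\alpha\in D^i_\gamma$, choose an $i$-word $w_\alpha$ with $R^\alpha_{w_\alpha}(t_\gamma\cap\alpha)=t_\alpha$. If $\alpha<\beta$ in $D^i_\gamma$ were assigned the same word $w$, then $(\dagger)$ would give
\[t_\beta\cap\alpha=R^\alpha_w(t_\gamma\cap\alpha)=t_\alpha,\]
contrary to Lemma~\ref{antichain}. So $\alpha\mapsto w_\alpha$ is injective, and $|D^i_\gamma|\le\lambda_i$.
\end{proof}

\begin{cor}\label{equivalence}
For a singular strong limit cardinal $\lambda$, $(\aleph_1,\aleph_0)\rightarrow(\lambda^+,\lambda)$ holds iff there is a $\lambda^+$-Countryman line.
\end{cor}
\begin{proof}
Combine Fact~\ref{transferline}, Theorem~\ref{linetomatrix} and Fact~\ref{shelahfact}.
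\end{proof}

\subsection{From squares to lines}
The next proposition shows that $\square_{\lambda,2}$ cannot be strengthened to $\square_\lambda$ in any of our models. The line is Todorcevic's lexicographic ordering by the full code of a walk \cite{todacta,todbook}, and we claim no novelty for it. A proof is included to make clear that no cardinal arithmetic is needed.

\begin{prop}\label{squaretoline}
If $\square_\lambda$ holds, then there is a $\lambda^+$-Countryman line.
\end{prop}
\begin{proof}
Let $\langle C_\beta\mid\beta\in\acc(\lambda^+)\rangle$ be a $\square_\lambda$-sequence, and put $C_{\beta+1}:=\{\beta\}$. Let $\prec$ be the Kleene--Brouwer ordering of $K:={}^{<\omega}\lambda$. That is, $\sigma\prec\tau$ iff $\sigma$ properly extends $\tau$, or $\sigma$ is smaller at the first coordinate where they differ. Recursively define $e_\beta:\beta+1\rightarrow K$ by $e_\beta(\beta):=\emptyset$ and, for $\xi<\beta$,
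\[e_\beta(\xi):=\langle\otp(C_\beta\cap\xi)\rangle\conc e_{\min(C_\beta\setminus\xi)}(\xi).\]
By induction on $\beta$, each $e_\beta$ is strictly increasing.

For $\sigma,\sigma'\in K$, let $h_{\sigma,\sigma'}$ be the strictly increasing partial map $\sigma\conc\tau\mapsto\sigma'\conc\tau$. Let $\mathcal G$ consist of the strictly increasing partial maps from $K$ to $K$ that are finite unions of singletons and of sets $h_{\sigma,\sigma'}\cap(I\times J)$, where $I$ and $J$ are open intervals with endpoints in $K$. Then $|\mathcal G|=\lambda$.

\begin{claim}
For all $\beta<\gamma<\lambda^+$, there is $g\in\mathcal G$ with $g\circ e_\beta=e_\gamma\restriction(\beta+1)$.
\end{claim}
\begin{cproof}
We first show that, whenever $0<\xi\le\zeta<\lambda^+$, there are $\epsilon<\xi$ and $\sigma\in K$ with $e_\zeta(\eta)=\sigma\conc e_\xi(\eta)$ for all $\eta\in(\epsilon,\xi)$. This is trivial if $\xi$ is a successor or $\xi=\zeta$. For a limit $\xi<\zeta$, use induction on $\zeta$. If $\xi\in\acc(C_\zeta)$, then $C_\zeta\cap\xi=C_\xi$, so $e_\zeta$ and $e_\xi$ agree below $\xi$. Otherwise, for all $\eta\in(\sup(C_\zeta\cap\xi),\xi)$,
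\[e_\zeta(\eta)=\langle\otp(C_\zeta\cap\xi)\rangle\conc e_{\min(C_\zeta\setminus\xi)}(\eta),\]
and the induction hypothesis applies.

Using this for $\zeta=\beta$ and $\zeta=\gamma$, and descending from $\beta$, we obtain ordinals $\beta=\xi_0>\dots>\xi_n=0$ such that, on each interval $(\xi_{k+1},\xi_k)$, $e_\gamma$ agrees with $h_k\circ e_\beta$ for some $h_k$ of the form $h_{\sigma,\sigma'}$. Intersect $h_k$ with the product of the open intervals $(e_\beta(\xi_{k+1}),e_\beta(\xi_k))$ and $(e_\gamma(\xi_{k+1}),e_\gamma(\xi_k))$. Let $g$ consist of these intersections, together with the assignments $e_\beta(\xi_k)\mapsto e_\gamma(\xi_k)$ for $k\le n$.
\end{cproof}

If $\beta\neq\beta'$, then $e_\beta$ and $e_{\beta'}$ differ at $\min\{\beta,\beta'\}$. So we get a linear order by letting $\beta\lhd\beta'$ iff $e_\beta(\xi)\prec e_{\beta'}(\xi)$ at the first point $\xi$ of difference. Suppose that $\beta<\gamma$ and $\beta'<\gamma'$ admit the same $g$ in the claim, and that $\beta\lhd\beta'$, with first difference $\xi$. Then $e_\gamma$ and $e_{\gamma'}$ agree below $\xi$, and $e_\gamma(\xi)\prec e_{\gamma'}(\xi)$, so $\gamma\lhd\gamma'$. Thus $\{(\beta,\gamma)\mid\beta<\gamma\}$ is the union of $\lambda$ many chains. The same holds for its mirror image, and the diagonal is a chain.
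\end{proof}

\begin{cor}\label{mahlo}
If there is no $\aleph_2$-Countryman line, then $\aleph_2$ is Mahlo in $L$.
\end{cor}
\begin{proof}
By Proposition~\ref{squaretoline}, $\square_{\aleph_1}$ fails. By Jensen's work \cite{jensen}, this implies that $\aleph_2$ is Mahlo in $L$.
\end{proof}

\section{Squares without Countryman lines}

We begin by recalling the posets for adding and threading square sequences; see \cite{cfm}. For an uncountable cardinal $\nu$, let $\mathbb S(\nu)$ consist of all sequences $s=\langle\mathcal C^s_\alpha\mid\alpha\in\acc(\gamma^s+1)\rangle$, with $\gamma^s\in\acc(\nu^+)$, that satisfy the requirements of $\square_{\nu,2}$ on their domain. The order is end-extension.

The poset $\mathbb S(\nu)$ has size $2^\nu$. It is $(\nu+1)$-strategically closed: at a limit stage, the second player uses the set of top levels of the earlier moves as the unique club at the new level. In particular, it adds no $\nu$-sequences of ordinals. Every condition has extensions with $\gamma^s$ arbitrarily large, so the union of a generic filter is a $\square_{\nu,2}$-sequence.

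\begin{defn}
Let $\mu$ be a regular uncountable cardinal, and let $\Lambda$ be a set of cardinals $\ge\mu$.
\begin{enumerate}
\item $\mathbb P(\Lambda)$ is the set of functions $p$, defined on Easton subsets of $\Lambda$, with $p(\nu)\in\mathbb S(\nu)$ for all $\nu\in\dom(p)$. We write $\langle\mathcal C^\nu_\alpha\mid\alpha\in\acc(\nu^+)\rangle$ for the generic sequence at coordinate $\nu$.
\item In the extension by $\mathbb P(\Lambda)$, $\mathbb T(\Lambda,\mu)$ is the set of ground model functions $t$, defined on Easton subsets of $\Lambda$, such that each $t(\nu)$ is a nonempty closed bounded subset of $\nu^+$ of order type less than $\mu$, and $t(\nu)\cap\alpha\in\mathcal C^\nu_\alpha$ for all $\alpha\in\acc(t(\nu))$.
\item For $n\in\{1,2\}$, $\mathbb R_n(\Lambda,\mu)$ is the set of tuples $(p,t_1,\ldots,t_n)$ such that, for each $k$, $p$ forces that $\check t_k\in\dot{\mathbb T}(\Lambda,\mu)$, $\dom(t_k)=\dom(p)$, and $\max(t_k(\nu))=\gamma^{p(\nu)}$ for all $\nu\in\dom(p)$.
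\end{enumerate}
All three are ordered by enlarging the domain and end-extending at each coordinate. We omit $\Lambda$ and $\mu$ when they are understood.
\end{defn}

The following standard lemma is where the second club is used.

\begin{lemma}\label{closed}
For $n\in\{1,2\}$, $\mathbb R_n$ is $\mu$-closed and dense in $\mathbb P*\dot{\mathbb T}^n$.
\end{lemma}
\begin{proof}
For density, first extend the $\mathbb P$-part $p$ to decide $t_1,\dots,t_n$. Extend it again so that $\nu\in\dom(p)$ and $\gamma^{p(\nu)}>\max(t_k(\nu))$ whenever $\nu\in\dom(t_k)$. Then, for every $k$ and every $\nu\in\dom(p)$, add the point $\gamma^{p(\nu)}$ to $t_k(\nu)$, which we regard as empty if it is undefined.

For closure, take a decreasing sequence of length less than $\mu$. The union of its domains is Easton. Fix $\nu$ in this union. If the top levels at coordinate $\nu$ are eventually constant, then the whole coordinate is eventually constant. Otherwise, let $\gamma$ be their supremum, and let $C_k$ be the union of the sets $t_k(\nu)$ along the sequence. Each $C_k$ is a club in $\gamma$ of order type less than $\mu\le\nu$, and it coheres with the lower levels. As $n\le2$, we may use $\{C_1,\ldots,C_n\}$ as level $\gamma$, and $C_k\cup\{\gamma\}$ as the new $t_k(\nu)$.
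\end{proof}

It follows that a generic filter $C$ for $\mathbb T$ provides, for each $\nu\in\Lambda$, a club $C(\nu)$ in the old $\nu^+$, of order type $\mu$, such that $C(\nu)\cap\alpha\in\mathcal C^\nu_\alpha$ for all $\alpha\in\acc(C(\nu))$. We shall also need the uniqueness of the collapse.

\begin{fact}[see {\cite[\S14]{cummings}}]\label{absorb}
Suppose that $\mu$ is regular and $\Theta^{<\mu}=\Theta>\mu$. Every $\mu$-closed poset of size $\Theta$ that collapses $\Theta$ to $\mu$ is forcing equivalent to $\col(\mu,\Theta)$. In particular, this applies to $\mathbb X\times\col(\mu,\Theta)$ for every $\mu$-closed $\mathbb X$ of size at most $\Theta$.
\end{fact}

\subsection{Successors of singulars}

\begin{lemma}\label{singular}
Suppose that
\begin{itemize}
\item $\mu<\kappa<\lambda$, $\mu$ is regular, $\cf(\lambda)<\mu$, and $\kappa$ is supercompact;
\item $W=V[G*b]$ is an extension by $\col(\mu,{<}\kappa)*\dot{\mathbb B}$, where $\dot{\mathbb B}$ is forced to be $\kappa$-directed closed;
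\item in $W$, $\mathbb A$ is a poset of size less than $\mu$, and $\Lambda$ is a set of cardinals in $(\kappa,\lambda]$;
\item $a\times h$ is $\mathbb A\times\mathbb P(\Lambda)$-generic over $W$;
\item $\lambda$ and $\delta:=(\lambda^+)^V$ are cardinals in $W[a\times h]$.
\end{itemize}
Then, in $W[a\times h]$, $S_\lambda$ fails and there is no $\lambda^+$-Countryman line.
\end{lemma}
\begin{proof}
By Theorem~\ref{linetomatrix}, it is enough to refute $S_\lambda$. Suppose that, in $W[a\times h]$, it is witnessed by $\vec D=\langle D^i_\beta\mid\beta<\delta,\ i<\theta\rangle$. Note that $\theta<\mu$. We may assume that the underlying set of $\mathbb A$ is an ordinal below $\mu$. Let $\mathbb P$, $\mathbb T$ and $\mathbb R_n$ be defined over $W$ from $\Lambda$ and $\mu$.

In $V$, fix a regular $\Theta=\Theta^{<\mu}>\delta$ with $\col(\mu,{<}\kappa)*\dot{\mathbb B}*\dot{\mathbb R}_1\in H_\Theta$. Let $j:V\rightarrow M$ have critical point $\kappa$, with $j(\kappa)>\Theta$ and ${}^\Theta M\s M$. Then $j(\col(\mu,{<}\kappa))=\col(\mu,{<}\kappa)\times\mathbb Q$, where $\mathbb Q:=\col(\mu,[\kappa,j(\kappa)))$. The poset $\mathbb Q$ is still $\mu$-closed in $W$.

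\begin{claim}
In every extension of $W[a\times h]$ by $\mathbb T\times\mathbb Q$, there is a $\s$-increasing sequence $\langle B_i\mid i<\theta\rangle$ with union $\delta$ such that $B_i\cap\beta=D^i_\beta$ for all $i<\theta$ and $\beta\in B_i$.
\end{claim}
\begin{cproof}
Let $C\times K$ be the generic filter. In $M[G]$, the poset $\mathbb B*\dot{\mathbb R}_1$ is $\mu$-closed and has size at most $\Theta$, and $\col(\mu,\Theta)$ is a factor of $\mathbb Q$. By Fact~\ref{absorb}, $\mathbb Q$ is equivalent there to $(\mathbb B*\dot{\mathbb R}_1)\times\mathbb Q$. So $G$ extends to a $j(\col(\mu,{<}\kappa))$-generic filter $G^*$ with
\[M[G^*]=M[G][b][h][C][K],\]
and $j$ lifts to $j:V[G]\rightarrow M[G^*]$. All further generic filters will be chosen over the model generated by $W[a\times h][C\times K]$ and the filters already chosen.

As $j``\Theta\in M$, the set $j``b$ belongs to $M[G^*]$. It is a directed subset of $j(\mathbb B)$ of size less than $j(\kappa)$. Force below a lower bound for it to get $b^*$, and lift $j$ to $j:W\rightarrow M[G^*][b^*]$.

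Next, we define a function $p^*\in M[G^*][b^*]$ with domain $j``\Lambda$. For $\nu\in\Lambda$, let $p^*(j(\nu))$ be the union of $\{j(p(\nu))\mid p\in h,\ \nu\in\dom(p)\}$, followed by the top level $\{j``C(\nu)\}$ at the ordinal $\gamma_\nu:=\sup(j``(\nu^+)^W)$. We check that $p^*\in j(\mathbb P)$.
\begin{itemize}
\item The set $j``\Lambda$ is Easton, since it lies above $j(\kappa)$ and has size less than $j(\kappa)$.
\item The ordinal $\gamma_\nu$ has cofinality less than $j(\kappa)$, so it is below $j((\nu^+)^W)$.
\item For $\alpha\in\acc(C(\nu))$, the set $C(\nu)\cap\alpha$ is in $W$ and has size less than $\mu$. Hence $j$ is continuous at $\alpha$, and $(j``C(\nu))\cap j(\alpha)=j(C(\nu)\cap\alpha)$ belongs to level $j(\alpha)$ of $p^*(j(\nu))$. So $j``C(\nu)$ is a club in $\gamma_\nu$ of order type $\mu$ that coheres with the lower levels.
\end{itemize}
The condition $p^*$ extends every element of $j``h$. Force below it to get $h^*$. Since $j$ fixes $\mathbb A$ and its elements, and $a$ is generic over $M[G^*][b^*][h^*]$ by the product lemma, we obtain
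\[j:W[a\times h]\rightarrow M[G^*][b^*][h^*][a].\]

Let $\gamma:=\sup(j``\delta)<j(\delta)$. For $i<\theta=j(\theta)$, put
\[B_i:=\{\alpha<\delta\mid j(\alpha)\in j(\vec D)^i_\gamma\}.\]
These sets increase to $\delta$. If $\beta\in B_i$, then $j(\vec D)^i_\gamma\cap j(\beta)=j(D^i_\beta)$, so $B_i\cap\beta=D^i_\beta$.

The sequence $\langle B_i\mid i<\theta\rangle$ has an $\mathbb A$-name in $M[G^*][b^*][h^*]$ that is coded by a subset of $\delta$. As $\delta<j(\kappa)$, the closure of $j(\mathbb B)$ and the strategic closure of $j(\mathbb P)$ put this name in $M[G^*]$. Since $M[G^*]\s W[h][C\times K]$, the sequence belongs to $W[a\times h][C\times K]$.
\end{cproof}

Force over $W[a\times h]$ with $(\mathbb T\times\mathbb Q)\times(\mathbb T\times\mathbb Q)$, and let $\langle B^0_i\mid i<\theta\rangle$ and $\langle B^1_i\mid i<\theta\rangle$ be given by the claim for the two factors. By Lemma~\ref{closed}, the resulting model is an extension of $W$ by the $\mu$-closed poset $\mathbb R_2\times\mathbb Q\times\mathbb Q$, followed by $\mathbb A$. As $|\mathbb A|<\mu$, this model satisfies $\cf(\delta)\ge\mu>\theta$.

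The sets $B^0_i\cap B^1_i$ increase to $\delta$, so one of them is cofinal in $\delta$. For such an $i$,
\[B^0_i=\bigcup\{D^i_\beta\mid\beta\in B^0_i\cap B^1_i\}=B^1_i.\]
By mutual genericity, $B^0_i\in W[a\times h]$. There, it is cofinal in $\lambda^+$, so some $\beta\in B^0_i$ satisfies $|D^i_\beta|=|B^0_i\cap\beta|=\lambda$. This contradicts Definition~\ref{defS}(3).
\end{proof}

Recall that $\gch$ can be forced while preserving all supercompact cardinals, so assuming it below costs no consistency strength.

\begin{cor}\label{alephomega}
Suppose that $\gch$ holds and $\kappa$ is supercompact. Then, in some forcing extension, $\gch$ and $\square_{\aleph_\omega,2}$ hold, there is no $\aleph_{\omega+1}$-Countryman line, and $(\aleph_1,\aleph_0)\nrightarrow(\aleph_{\omega+1},\aleph_\omega)$.
\end{cor}
\begin{proof}
Use Lemma~\ref{singular} with $\mu:=\aleph_1$, $\lambda:=\kappa^{+\omega}$, $\Lambda:=\{\lambda\}$, and trivial $\mathbb A$ and $\dot{\mathbb B}$. In $W$, $\gch$ holds and $\lambda=\aleph_\omega$. The poset $\mathbb S(\lambda)$ has size $\lambda^+$ and adds no $\lambda$-sequences, so it preserves cardinals and $\gch$. The transfer property fails by Fact~\ref{transferline}.
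\end{proof}

\begin{thm}\label{global}
Suppose that $\gch$ holds and there is a proper class of supercompact cardinals. Then there is a class forcing extension satisfying $\zfc+\gch$ in which:
\begin{enumerate}
\item $\square_{\lambda,2}$ holds for every singular $\lambda$;
\item there is a special $\lambda^+$-Aronszajn tree for every $\lambda$;
\item for no singular $\lambda$ is there a $\lambda^+$-Countryman line;
\item $(\aleph_1,\aleph_0)\rightarrow(\lambda^+,\lambda)$ holds iff $\lambda$ is regular.
\end{enumerate}
\end{thm}
\begin{proof}
Let $\kappa_0:=\aleph_0$, let $\kappa_{\alpha+1}$ be the least supercompact cardinal above $\kappa_\alpha$, and take suprema at limits. Let $\mathbb L$ be the Easton-support iteration that forces with $\col(\kappa_\alpha^{++},{<}\kappa_{\alpha+1})$ at stage $\alpha$. Write $W_\alpha$ for the extension by the first $\alpha$ stages, and $W_\infty$ for the full extension. The first $\alpha$ stages have a dense subset of size at most $\kappa_\alpha^+$, and the rest of the iteration is $\kappa_\alpha^{++}$-directed closed in $W_\alpha$. By the usual factoring arguments, $W_\infty\models\zfc+\gch$, and its infinite cardinals are the $\kappa_\alpha$, $\kappa_\alpha^+$ and $\kappa_\alpha^{++}$ of $V$.

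In $W_\infty$, let $\Sigma$ be the class of singular cardinals, and force with the Easton product $\mathbb P(\Sigma)$. For every regular $\nu$, this is the product of $\mathbb P(\Sigma\cap\nu)$, which has size at most $\nu$, and $\mathbb P(\Sigma\setminus\nu)$, which is $(\nu+1)$-strategically closed. By Easton's argument, $\zfc$, cofinalities and $\gch$ are preserved, and every new subset of $\nu$ is added by $\mathbb P(\Sigma\cap\nu)$. Clause~(1) follows.

For Clause~(3), suppose that the final model has a $\lambda^+$-Countryman line for some singular $\lambda$. Then $\lambda=\kappa_\alpha$ for a limit ordinal $\alpha$. The line is coded by a subset of $\lambda^+$, so it is added by $\mathbb P(\Sigma\cap\lambda^+)$, which has size $\lambda^+$. The models $W_\alpha$ and $W_\infty$ have the same $\lambda^+$-sequences of ordinals. Hence $W_\alpha$ computes this poset correctly and contains a name for the line. So the line belongs to the induced extension of $W_\alpha$ by $\mathbb P(\Sigma\cap\lambda^+)$.

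Choose $\beta<\alpha$ with $\cf^V(\lambda)\le\kappa_\beta$, and put $\mu:=\kappa_\beta^{++}$ and $\kappa:=\kappa_{\beta+1}$. The cardinal $\kappa$ is supercompact in $W_\beta$, and $W_\alpha$ is an extension of $W_\beta$ by $\col(\mu,{<}\kappa)$ followed by a $\kappa$-directed closed poset. Every element of $\Sigma\cap\kappa$ is at most $\kappa_\beta$, so $\mathbb A:=\mathbb P(\Sigma\cap\kappa)$ has size at most $\kappa_\beta^+<\mu$. With $\Lambda:=\Sigma\cap(\kappa,\lambda]$, we have $\mathbb P(\Sigma\cap\lambda^+)\cong\mathbb A\times\mathbb P(\Lambda)$. This contradicts Lemma~\ref{singular}, applied over the ground model $W_\beta$.

Clause~(4) follows from Clause~(3), Fact~\ref{transferline} and Chang's theorem. Clause~(2) follows from Clause~(1) for singular $\lambda$, and from Clause~(4) for regular $\lambda$.
\end{proof}

\subsection{Successors of regulars}
For regular $\lambda$, mutual genericity of two threads cannot be enough, since $\lambda^{<\lambda}=\lambda$ yields a $\lambda^+$-Countryman line. We shall instead consider continuum many pairs of threads, and show that no two of them can be served by the same chain. From now on, $\Lambda=\{\lambda\}$ and $\mu=\lambda$, and we identify $\mathbb P$ with $\mathbb S:=\mathbb S(\lambda)$.

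\begin{lemma}\label{nobranch}
Suppose that, in a model $W$, $\lambda$ is regular and uncountable, $2^{\aleph_0}>\lambda$, and $\mathbb Q$ is an $\aleph_1$-closed poset. Let $h$ be $\mathbb S$-generic over $W$. Then forcing with $\mathbb T\times\mathbb Q$ over $W[h]$ adds no branch to any $\lambda^+$-Countryman line of $W[h]$.
\end{lemma}
\begin{proof}
Suppose otherwise, and work in $W$. Fix $s^0\in\mathbb S$, a pair $v^0$, and names $\dot\lhd$, $\dot f$ and $\dot c$ such that $s^0$ forces the following:
\begin{itemize}
\item $(\dot\lhd,\dot f)$ is a $\lambda^+$-Countryman line;
\item $v^0$ is a condition in $\mathbb T\times\mathbb Q$ forcing that $\dot c$ is a branch of this line.
\end{itemize}
Let $\mathbb D$ be the set of triples $(s,v,v')$ extending $(s^0,v^0,v^0)$ coordinatewise, where $v=(t,q)$, $v'=(t',q')$, $(s,t,t')\in\mathbb R_2$ and $q,q'\in\mathbb Q$. By Lemma~\ref{closed}, $\mathbb D$ is nonempty and $\aleph_1$-closed.

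\begin{claim}
For every $r\in\mathbb D$, there are $\alpha<\lambda^+$, sets $a,b^0,b^1\s\alpha$ with $b^0\neq b^1$, a sequence of functions $\langle F_u\mid u<\lambda\rangle$, and extensions $(s,v,v'_0)$ and $(s,v,v'_1)$ of $r$ in $\mathbb D$, such that $s$ forces:
\begin{enumerate}
\item $\dot R^\alpha_u=\check F_u$ for all $u<\lambda$;
\item $v\Vdash\dot c\cap\alpha=\check a$;
\item $v'_k\Vdash\dot c\cap\alpha=\check b^k$ for each $k<2$.
\end{enumerate}
\end{claim}
\begin{cproof}
Write $r=(\bar s,\bar v,\bar v')$, and pass to an extension by $\mathbb S$ below $\bar s$. By Lemma~\ref{aronszajn}(3), the line has no branch there. So, for all large enough $\alpha<\lambda^+$, there are two extensions $v'_0,v'_1$ of $\bar v'$ that decide $\dot c\cap\alpha$ as different elements $b^0,b^1$ of $T_\alpha$. Take such an $\alpha$ in the club $E$ of Lemma~\ref{action}, and let $F_u:=R^\alpha_u$. Let $v\le\bar v$ decide $\dot c\cap\alpha$, with value $a$.

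As $|T_\alpha|\le\lambda$ and $\mathbb S$ adds no $\lambda$-sequences, all of these objects belong to $W$, including the whole sequence $\langle F_u\mid u<\lambda\rangle$. Choose $s\le\bar s$ in the generic filter that forces (1)--(3), with $\gamma^s$ above the $\mathbb T$-parts of $v$, $v'_0$ and $v'_1$. Finally, add the point $\gamma^s$ to each of these three parts.
\end{cproof}

Build $\langle r_\sigma\mid\sigma\in{}^{<\omega}2\rangle$ in $\mathbb D$ as follows. Let $r_\emptyset$ be arbitrary. Given $r_\sigma$, let $r_{\sigma\conc\langle0\rangle}$ and $r_{\sigma\conc\langle1\rangle}$ be the two extensions provided by the claim, and call the accompanying objects $\alpha_\sigma$, $a_\sigma$, $b^0_\sigma$, $b^1_\sigma$ and $\langle F_{\sigma,u}\mid u<\lambda\rangle$.

\begin{claim}
For every $\rho\in{}^\omega2$, there is $u<\lambda$ such that, for all $n<\omega$,
\[F_{\rho\restriction n,u}(a_{\rho\restriction n})=b^{\rho(n)}_{\rho\restriction n}.\]
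\end{claim}
\begin{cproof}
Let $(s,v,v')\in\mathbb D$ be a lower bound for $\langle r_{\rho\restriction n}\mid n<\omega\rangle$, and let $\beta:=\sup_{n<\omega}\alpha_{\rho\restriction n}$. Pass to an extension by $\mathbb S$ below $s$. There, extend each of $v$ and $v'$ to decide $\dot c\cap\beta$. Both values are in $T_\beta$, so they are $x[\beta]$ and $y[\beta]$, respectively, for some $x,y\ge\beta$. Let $u:=f(x,y)$.

Given $n<\omega$, put $\sigma:=\rho\restriction n$. As $(s,v,v')$ extends $r_{\rho\restriction(n+1)}$, we have $x[\alpha_\sigma]=a_\sigma$ and $y[\alpha_\sigma]=b_\sigma^{\rho(n)}$. So $(a_\sigma,b^{\rho(n)}_\sigma)\in R^{\alpha_\sigma}_u=F_{\sigma,u}$. The required property of $u$ mentions only objects of $W$, and hence it holds in $W$.
\end{cproof}

As $2^{\aleph_0}>\lambda$, the same $u$ works for two distinct elements of ${}^\omega2$. Let $\sigma$ be their longest common initial segment. Then $b^0_\sigma=F_{\sigma,u}(a_\sigma)=b^1_\sigma$, which is a contradiction.
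\end{proof}

We apply the lemma after Mitchell's forcing. Fix a regular uncountable $\lambda$. For an inaccessible $\kappa>\lambda$, the conditions of $\mathbb M_\kappa$ are the pairs $(p,q)$ such that $p\in\add(\omega,\kappa)$, $q$ is a function on a subset of $\kappa$ of size less than $\lambda$, and each $q(\alpha)$ is an $\add(\omega,\alpha)$-name for a condition in $\add(\lambda,1)$. We let $(p',q')\le(p,q)$ iff $p'\le p$, $\dom(q')\supseteq\dom(q)$, and $p'\restriction\alpha\Vdash q'(\alpha)\le q(\alpha)$ for all $\alpha\in\dom(q)$. We use nice names, so that $\mathbb M_\kappa\s V_\kappa$.

\begin{fact}[\cite{mitchell}; see \cite{abraham} for the product analysis]\label{mitchellfact}
Let $\kappa>\lambda$ be inaccessible.
\begin{enumerate}
\item $\mathbb M_\kappa$ has the $\kappa$-cc, preserves cofinalities $\le\lambda$, and forces $2^{\aleph_0}=2^\lambda=\kappa=\lambda^+$.
\item Let $\delta\in(\lambda,\kappa)$ be inaccessible, and let $G_\delta$ be $\mathbb M_\delta$-generic. In $V[G_\delta]$, the quotient $\mathbb M_\kappa/G_\delta$ is equivalent to $\add(\lambda,1)\times\mathbb M'$, where $\mathbb M'$ is a projection of $\mathbb Q\times\add(\omega,\kappa\setminus\delta)$ for some $\lambda$-closed poset $\mathbb Q$.
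\end{enumerate}
\end{fact}

In Clause~(2), the quotient is Mitchell's forcing on the interval $[\delta,\kappa)$, as computed in $V[G_\delta]$. There, the coordinate $q(\delta)$ is a name for the trivial forcing, so it splits off as the factor $\add(\lambda,1)$. The poset $\mathbb Q$ is the term forcing on the remaining coordinates.

\begin{thm}\label{regular}
Suppose that $\lambda$ is regular and uncountable, and $\kappa>\lambda$ is Mahlo. Then $\mathbb M_\kappa*\dot{\mathbb S}(\lambda)$ preserves all cardinals $\le\lambda$ and forces that:
\begin{enumerate}
\item $2^{\aleph_0}=\kappa=\lambda^+$;
\item $\square_{\lambda,2}$ holds;
\item there is no $\lambda^+$-Countryman line.
\end{enumerate}
\end{thm}
\begin{proof}
Only Clause~(3) needs an argument. Suppose that a condition $(m,\dot s)$ forces that $(\dot\lhd,\dot f)$ is a $\lambda^+$-Countryman line. Fix a large regular $\Upsilon$. As $\kappa$ is Mahlo, there is $N\prec H_\Upsilon$ containing $\lambda$, the poset, the condition and the names, such that $\delta:=N\cap\kappa$ is inaccessible and $N\cap V_\kappa=V_\delta$. Let $\pi:\bar N\rightarrow H_\Upsilon$ be the inverse of the transitive collapse of $N$. Then $\pi$ has critical point $\delta$, $\pi(\mathbb M_\delta)=\mathbb M_\kappa$, and $m\in\mathbb M_\delta$.

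Let $G_\delta$ be $\mathbb M_\delta$-generic with $m\in G_\delta$, and put $W:=V[G_\delta]$. In $W$, we have $2^{\aleph_0}=2^\lambda=\delta=\lambda^+$. By the $\delta$-cc, $(H_\delta)^W\s\bar N[G_\delta]$, so $\bar N[G_\delta]$ and $W$ compute the same poset $\mathbb S$. Let $\bar s\in\mathbb S^W$ be the interpretation of $\pi^{-1}(\dot s)$. With $\mathbb Q$ as in Fact~\ref{mitchellfact}(2), choose successively:
\begin{itemize}
\item $h$, generic for $\mathbb S^W$ over $W$, with $\bar s\in h$;
\item $C\times K$, generic for $\mathbb T\times\mathbb Q$ over $W[h]$;
\item $A$, generic for $\add(\omega,\kappa\setminus\delta)$ over $W[h][C\times K]$.
\end{itemize}
In $W$, both $\mathbb R_1$ and $\add(\lambda,1)$ are $\lambda$-closed, have size $\delta=\delta^{<\lambda}$, and collapse $\delta$ to $\lambda$. So they are equivalent, by Fact~\ref{absorb}. By Fact~\ref{mitchellfact}(2), our filters therefore induce an $\mathbb M_\kappa$-generic filter $G\supseteq G_\delta$ with
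\[W[h][C]\s V[G]\s W[h][C\times K][A].\]

Lift $\pi$ to $\pi:\bar N[G_\delta]\rightarrow(H_\Upsilon)^{V[G]}$. This map fixes every element of $\mathbb S^W$, so $\dot s^G=\bar s$. In $V[G]$, the sequence $\bigcup h$, followed by the top level $\{C(\lambda)\}$ at $\delta$, is a condition in $\mathbb S^{V[G]}$ that extends every element of $h$. Let $h^*$ be a generic filter containing it, and lift again, to
\[\pi:\bar N[G_\delta][h]\rightarrow(H_\Upsilon)^{V[G][h^*]}.\]
As $(m,\dot s)\in G*h^*$, the names are interpreted as a Countryman line $(\lhd,f)$ on $\kappa$. Its preimage under $\pi$ is its restriction $(\bar\lhd,\bar f)$ to $\delta$. This restriction belongs to $W[h]$ and satisfies $(*)$, so it is a $\lambda^+$-Countryman line there. Now consider the cut determined by the point $\delta$:
\[c:=\{\xi<\delta\mid\xi\lhd\delta\}.\]

\begin{claim}
The set $c$ is a branch of $(\bar\lhd,\bar f)$, and $c\in W[h][C\times K]$.
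\end{claim}
\begin{cproof}
Let $\alpha<\delta$. By Lemma~\ref{aronszajn}(2) and elementarity, there is a set $X\s[\alpha,\kappa)$ in the range of $\pi$, of size at most $\lambda$, such that $\{x[\alpha]\mid x\in X\}$ is the whole level $T_\alpha$ of $(\lhd,f)$. As the critical point of $\pi$ is $\delta>\lambda$, we have $X\s\delta$. So $c\cap\alpha=\delta[\alpha]=x[\alpha]$ for some $x\in[\alpha,\delta)$. This shows that $c$ is a branch, and in particular that $c\cap\alpha\in W[h]$ for all $\alpha<\delta$.

Since $h^*$ adds no $\lambda$-sequences, $c\in V[G]\s W'[A]$, where $W':=W[h][C\times K]$. As $\mathbb R_1\times\mathbb Q$ is $\lambda$-closed in $W$, the ordinal $\delta$ has cofinality $\lambda$ in $W'$. We finish with the usual argument for Cohen forcing. Work in $W'$, and let $p$ force that $\dot c$ is a subset of $\delta$ all of whose proper initial segments are in $W'$. For each $\alpha$ in a cofinal subset of $\delta$ of order type $\lambda$, choose $p_\alpha\le p$ deciding $\dot c\cap\alpha$. Some $\lambda$ many of the $p_\alpha$ are pairwise compatible, so the values they decide are initial segments of a single set $c'\in W'$. By the ccc, some extension of $p$ forces that $\lambda$ many of these $p_\alpha$ are in the generic filter, and hence that $\dot c=\check c'$. By density, $c\in W'$.
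\end{cproof}

As $2^{\aleph_0}>\lambda$ in $W$, the claim contradicts Lemma~\ref{nobranch}.
\end{proof}

\begin{remark}
By Chang's theorem and Fact~\ref{transferline}, the conclusion of Theorem~\ref{regular} requires $\lambda^{<\lambda}>\lambda$. In particular, the continuum hypothesis cannot be added to Theorem~C.
\end{remark}

\section{Concluding remarks}

Theorem~\ref{linetomatrix} needs no cardinal arithmetic, but our passage from $S_\lambda$ to the transfer property does.

\begin{q}
Does Theorem~B hold for every singular cardinal $\lambda$?
\end{q}

Theorem~\ref{global} treats all singular cardinals at once, whereas Theorem~\ref{regular} treats one regular cardinal at a time. A common generalization would require $\gch$ to fail everywhere.

\begin{q}
Is it consistent that, for every uncountable cardinal $\lambda$, there is a special $\lambda^+$-Aronszajn tree but no $\lambda^+$-Countryman line?
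\end{q}

\end{document}
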